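# A short proof of the optimal tail exponents in general last passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Hegde showed that curvature and stretched exponential tails at scale $r^{1/3}$ force the tail exponents $3/2$ and $3$ in planar last passage percolation. We give a short, self-contained proof of all five of their main theorems, using only textbook inequalities. The proof also removes the logarithmic loss from their upper tail bound, extends that bound to the range they conjectured, and replaces their a priori tail bounds on passage times by second moment bounds.

## 1. Introduction

### Setting

Let $(\xi_v)_{v\in\mathbb Z^2}$ be i.i.d. copies of a random variable $\xi\ge0$. Let $X_r^z$ be the largest total weight of an up-right path from $(1,1)$ to $(r-z,r+z)$. Put $X_r=X_r^0$, and assume that $\mu=\lim \mathbb EX_r/r$ is finite.

Let $Y_{r,\ell}$ be the largest weight of a path from $(1,1)$ to $(r,r)$ inside the strip $\{|v_1-v_2|\le \ell r^{2/3}\}$. We always take $\ell r^{2/3}\ge1$, so that such a path exists. We allow $\ell=\infty$, in which case $Y_{r,\ell}=X_r$.

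Here are the hypotheses of Ganguly and Hegde [GH], with their numbering. All constants in them are positive.

- **(A2)** For large $r$ and $|z|\le\rho r$,
$$-Hz^4/r^3-g_1r^{1/3}\ \le\ \mathbb EX_r^z-\mu r+Gz^2/r\ \le\ -g_2r^{1/3}.$$
- **(A3a)** There is $\alpha>0$ such that, for each $\varepsilon>0$, all $r,\theta$ large in terms of $\varepsilon$, and $|z|\le(1-\varepsilon)r$,
$$\mathbb P(X_r^z-\mathbb EX_r^z>\theta r^{1/3})\le e^{-c_\varepsilon\theta^\alpha}.$$
- **(A3b)** The same bound holds for $\mathbb P(X_r^z-\mathbb EX_r^z<-\theta r^{1/3})$.
- **(A4a)** For large $r$, $\mathbb P(X_r>\mu r+gr^{1/3})\ge\delta$.

In place of (A3a) and (A3b) we need only the following conditions.

- **(V₊)** For each $\varepsilon>0$, all $r$ large in terms of $\varepsilon$, and $|z|\le(1-\varepsilon)r$, we have $\mathbb E(X_r^z-\mathbb EX_r^z)_+^2\le C_\varepsilon r^{2/3}$.
- **(V)** The same bound holds for $\operatorname{Var}X_r^z$.
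- **(W)** $\mathbb Ee^{\kappa\xi^\alpha}<\infty$ for some $\kappa>0$ and $\alpha\in(0,1]$.

Integrating the tails shows that (A3a) implies (V₊), and that (A3a) and (A3b) together imply (V). Since $\xi_{(1,1)}\le X_r$, condition (A3a) at one fixed $r$ implies (W) with exponent $\min(\alpha,1)$.

**Theorem.** *Assume (A2). In each of the following cases there are positive constants $c,C,\eta,\theta_0,r_0$ such that the stated bound holds for $r\ge r_0$ and $\theta\ge\theta_0$.*

*(a) Under (V₊) and (W),*
$$\mathbb P(X_r\ge\mu r+\theta r^{1/3})\le\exp\big(-c\min\{\theta^{3/2},(\theta r^{1/3})^\alpha\}\big).$$

*(b) Under (A4a), if $\theta\le\eta r^{2/3}$,*
$$\mathbb P(X_r\ge\mu r+\theta r^{1/3})\ge\exp(-C\theta^{3/2}).$$

*(c) Under (V₊), if $\ell\theta\ge C$,*
$$\mathbb P(Y_{r,\ell}\le\mu r-\theta r^{1/3})\le\exp\big(-c\min\{\ell\theta^{5/2},\theta^3\}\big).$$

*(d) Under (V), if $\ell\theta\ge1$ and $\theta\le\eta r^{2/3}$,*
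$$\mathbb P(Y_{r,\ell}\le\mu r-\theta r^{1/3})\ge\exp\big(-C\min\{\ell\theta^{5/2},\theta^3\}\big).$$

By (A2), $0\le\mu r-\mathbb EX_r\le g_1r^{1/3}$. So the bounds for $X_r$ also hold, with new constants, when centred at $\mathbb EX_r$. Thus (a)–(d) with $\ell=\infty$ imply Theorems 1–4 of [GH].

Parts (c) and (d) give Theorem 5 of [GH]. That theorem also allows centring at $\mathbb EY_{r,\ell}$ when $\ell\ge\varepsilon$. This follows because integrating (c) gives $0\le\mu r-\mathbb EY_{r,\ell}\le C_\varepsilon r^{1/3}$.

### Previous results

Ganguly and Hegde prove (b), and prove (c) and (d) with (A3a) and (A3b) in place of our moment conditions. Instead of (a), they obtain from (A3a) the bound $\exp(-c\theta^{3/2}(\log\theta)^{-1/2})$ for $\theta\le r^{\zeta}$, where $\zeta=\zeta(\alpha)\le2/25$.

Their proof runs two bootstraps, each raising a tail exponent over a number of rounds that depends on $\alpha$. It also uses a concentration theorem from [KC], chaining bounds on transversal fluctuations, and three results adapted from the study of geodesic watermelons [BGHH].

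Landon and Sosoe [LS] adapted this method to the O'Connell–Yor polymer. Lam and Nakajima [LN] proved conditional analogues for first passage percolation in all dimensions, with an arbitrarily small loss in the exponents. I know of no earlier simplification of the proof in [GH].

### What is new

There are three main simplifications.

1. The upper tail bootstrap is replaced by cutting a path each time it gains a fixed amount (Lemma 2).
2. The lower tail bootstrap is replaced by a short induction using Hölder's inequality (Lemma 3).
3. In (d), we use a barrier that weakens linearly away from the diagonal. It controls all paths at once, so no transversal fluctuation estimate is needed there.

Chaining is avoided by using a maximal inequality (Lemma 1).

The result is also stronger. Part (a) gives $e^{-c\theta^{3/2}}$ for $\theta\le r^{2\alpha/(9-6\alpha)}$ and $e^{-c(\theta r^{1/3})^\alpha}$ beyond that point. This is the upper bound conjectured in [GH, Remark 1.7]. Section 1.7 of [GH] asks whether polynomial a priori tails suffice. The theorem shows that second moments do, given the single-site condition (W) in (a).

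### Ideas taken from elsewhere

The block length $r/\theta^{3/2}$, the overall geometric picture and the proof of (b) are from [GH]. Spreading out disjoint paths scale by scale is from [BGHH], and we give an explicit version. Extending paths to auxiliary endpoints, and building barriers from narrow intervals, come from [BSS14] and [GH].

Lemma 1 uses Ottaviani's stopping argument, which was applied to last passage percolation by Ledoux [Led] and, in set-to-set form, by Dauvergne and Virág [DV, §10.2]. The cutting in Lemma 2 is modelled on Hoffmann-Jørgensen's inequality [HJ]. For rotationally invariant first passage percolation, concentration is obtained by a multi-scale argument with sums over coarse-grained paths in [BSS23].

No result of these papers is assumed. Besides the inequalities of Markov, Jensen and Hölder, we use two standard facts.

- **Harris's inequality** [Har]. For finitely many decreasing events $E_i$ of independent real random variables, $\mathbb P(\bigcap E_i)\ge\prod\mathbb P(E_i)$.
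- **Cantelli's inequality.** For $s>0$,
$$\mathbb P(Q\le \mathbb EQ+s)\ge(1+s^{-2}\operatorname{Var}Q)^{-1}\ge\exp(-s^{-2}\operatorname{Var}Q).$$

## 2. Notation and moment bounds

The positive constants $c,C$ may change from line to line. The constants $A,B,b,\lambda$ are fixed within each section.

Write $[t,x]$ for the vertex $(t-x,t+x)$, and call $t$ its *time* and $x$ its *position*. A lattice step increases time by $1/2$ and changes position by $\pm1/2$. A *point* is a vertex with integer time, and hence integer position.

For a path $\gamma$ from a point $u$ at time $s$ to a point at time $t$, put
$$L(\gamma)=\sum_{v\in\gamma\setminus\{u\}}\xi_v-\mu(t-s).$$
This quantity is additive under concatenation, is at least $-\mu(t-s)$, and depends only on weights with times in $(s,t]$.

Let $L(u,v)$ be the maximum of $L(\gamma)$ over paths from $u$ to $v$, with $\max\emptyset=-\infty$. Put $L_n(z)=L([0,0],[n,z])$. Let $L_n^w(z)$ be the same maximum over paths all of whose vertices have positions in $[-w,w]$. We omit $z$ when it is $0$.

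With $w=\ell r^{2/3}/2$, we have in the stochastic order
$$L^w_{r-1}-\mu\ \preceq\ Y_{r,\ell}-\mu r\ \preceq\ L_r^w.$$
It therefore suffices to prove (a) with $L_r$ in place of $X_r-\mu r$, and (c) and (d) with $L^w_r$ in place of $Y_{r,\ell}-\mu r$.

The variable $X_{n+1}^z$ has the law of $\xi+\mu n+L_n(z)$, with $\xi$ independent of $L_n(z)$. We claim that, for some $n_0\ge100$ and all $n\ge n_0$,
$$-C(n^{1/3}+z^2/n)\le\mathbb EL_n(z)\le-c(n^{1/3}+z^2/n)\qquad(|z|\le n).\tag{1}$$

For $|z|\le\rho n$ this follows directly from (A2). For $|z|>\rho n$, the lower bound follows from $L_n(z)\ge-\mu n$. For the upper bound, fix an integer $b\ge1/\rho$. By concatenation and the first case,
$$N\,\mathbb EL_n(z)+\mathbb EL_{Nbn}\le\mathbb EL_{N(b+1)n}(Nz)\le-\frac{cNz^2}{(b+1)n}.$$
Divide by $N$ and let $N\to\infty$. Since $\mathbb EL_{Nbn}=o(N)$ and $z^2/n\ge\rho^2n^{1/3}$, this proves (1).

By conditional Jensen, (V₊) and (V) each pass from $X_{n+1}^z$ to $L_n(z)$. So under (V₊), after increasing $n_0$, we have for $n\ge n_0$
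$$\mathbb E\big(L_n(z)-\mathbb EL_n(z)\big)_+^2\le Cn^{2/3}\qquad(|z|\le n/2).\tag{2}$$
Since $\mathbb E|Q|\le|\mathbb EQ|+2\mathbb E(Q-\mathbb EQ)_+$ for any integrable $Q$, it follows that
$$\mathbb E|L_n(z)|\le Cn^{1/3}\qquad(|z|\le2n^{2/3}).\tag{3}$$

Given a scale $n$, put $h=\lceil n^{2/3}\rceil$. *Column $j$* is the set of points with positions in $[jh,(j+1)h)$. We will use twice the elementary bound
$$\sum_{d\in\mathbb Z}(s+d^2)^{-2}\le Cs^{-3/2}\qquad(s\ge1).\tag{4}$$

## 3. A maximal inequality

Let $M_d$ be the maximum of $L(u,v)/n^{1/3}$ over $u$ in column $0$ and $v$ in column $d$, with both times anywhere in $[0,n]$.

**Lemma 1.** *Assume (A2) and (V₊). For $n\ge n_0$ and $s\ge1$,*
$$\sum_{d\in\mathbb Z}\mathbb P(M_d\ge s-|d|)\le Cs^{-3/2}.$$

*Proof.* We may assume $|d|h\le2n$, since otherwise $M_d=-\infty$. Let $o=[-n,0]$ and $o'=[3n,dh]$. By (3), there is a constant $B$ such that, for each fixed $u$ and $v$ as above,
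$$\mathbb P\big(L(o,u)\ge-Bn^{1/3}\big)\ge\tfrac12,\qquad \mathbb P\big(L(v,o')\ge-Bn^{1/3}\big)\ge\tfrac12.$$

On the event $\{M_d\ge y\}$, select a pair with $L(u,v)\ge yn^{1/3}$ and with $v$ as early as possible. Break ties by a fixed order. The event that a given pair is selected depends only on weights up to the time of $v$, so it is independent of $L(v,o')$. Hence, with probability at least $\frac12\mathbb P(M_d\ge y)$, some $u$ in column $0$ with time in $[0,n]$ has $L(u,o')\ge(y-B)n^{1/3}$.

When such a $u$ exists, select the latest one, again breaking ties by a fixed order. The event that a given $u$ is selected depends only on weights strictly after the time of $u$, so it is independent of $L(o,u)$. Therefore
$$\mathbb P(M_d\ge y)\le4\,\mathbb P\big(L_{4n}(dh)\ge(y-2B)n^{1/3}\big).$$

Take $y=s-|d|$. By (1), $\mathbb EL_{4n}(dh)\le-cd^2n^{1/3}$. So once $s+d^2$ exceeds a constant, the threshold on the right exceeds the mean by at least $c(s+d^2)n^{1/3}$. Then (2) gives
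$$\mathbb P(M_d\ge s-|d|)\le C(s+d^2)^{-2}.$$
For bounded $s+d^2$ this bound is trivial. Now sum using (4). ∎

## 4. The upper tail

**Lemma 2.** *Assume (A2), (V₊) and (W). There are $\lambda,C>0$ such that for each $n\ge n_0$ there is a random variable $Z$ with these properties.*

1. *$Z$ depends only on weights with times in $(0,n]$, and $\mathbb Ee^{\lambda Z}\le C$.*
2. *Suppose $\gamma$ starts at time $0$ in column $0$, ends by time $n$ in column $d$, and has $\xi_v^{1-\alpha}\le n^{1/3}$ at all its vertices. Then $L(\gamma)/n^{1/3}\le Z-|d|$.*

*Proof.* Define the *score* of a path $\gamma$ from column $j$ to column $j'$ to be $L(\gamma)/n^{1/3}+|j'-j|$. Scores are subadditive under concatenation. By Lemma 1, fix $A\ge1$ so that the numbers $p_d=\mathbb P(M_d\ge A-|d|)$ satisfy $\sum_dp_d\le\frac12$. Call a path *heavy* if its score is at least $A$.

Let $N$ be the largest number of heavy paths that can be concatenated, starting at time $0$ in column $0$ and ending by time $n$. We claim that
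$$\mathbb P(N\ge q)\le2^{-q}.\tag{5}$$

Fix columns $j_0=0,j_1,\dots,j_q$ and put $\tau_0=0$. Let $\tau_i$ be the earliest ending time of a heavy path from column $j_{i-1}$ to column $j_i$ lying within the time interval $[\tau_{i-1},n]$. Put $\tau_i=\infty$ if there is no such path. The event $\{\tau_{i-1}=t\}$ is independent of the weights after time $t$, so
$$\mathbb P(\tau_i<\infty)\le p_{j_i-j_{i-1}}\,\mathbb P(\tau_{i-1}<\infty).$$
If a concatenation through these columns exists, then by induction $\tau_i$ is at most the ending time of its $i$th piece. Summing over $j_1,\dots,j_q$ gives $\mathbb P(N\ge q)\le(\sum_dp_d)^q$, which proves (5).

Next let
$$R=\sum_v\xi_v^\alpha\,\mathbf 1\{\xi_v>n^{1/3}\},$$
where the sum is over the vertices with times in $(0,n]$ that can be reached from column $0$ at time $0$. There are at most $Cn^2$ of them. By (W),
$$\mathbb Ee^{\kappa R/2}\le\big(1+Ce^{-\kappa n^{\alpha/3}/2}\big)^{Cn^2}\le C.\tag{6}$$
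Set $Z=(A+3)(N+1)+R$. For small $\lambda$, property 1 follows from (5), (6) and Cauchy–Schwarz.

For property 2, follow $\gamma$ and cut it at the first integer time at which the current piece is heavy. Then start a new piece and repeat. This produces at most $N$ heavy pieces and a remainder of score less than $A$.

One time unit before its end, a heavy piece has score less than $A$. In its last unit it moves by at most one column and collects two weights. By hypothesis, each of these weights satisfies
$$\xi_v/n^{1/3}\le1+\xi_v^\alpha\,\mathbf 1\{\xi_v>n^{1/3}\}.$$
Adding over the pieces, the score of $\gamma$ is at most $Z$. ∎

**Proof of (a).** Put $a=\theta r^{1/3}$, with $\theta\ge1$. Let $\mathcal E$ be the event that all weights in the lattice square $\{0,\dots,r\}^2$ are at most $a$. Since $r\le a^3$, (W) gives $\mathbb P(\mathcal E^c)\le Ce^{-ca^\alpha}$.

Let $n\ge\max\{n_0,a^{3(1-\alpha)}\}$ and $k=\lceil r/n\rceil$. Let $Z_{i,j}$ be the translate of $Z$ by $[in,jh]$. Cut an optimal path at the times that are multiples of $n$. On $\mathcal E$, Lemma 2 gives
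$$L_r/n^{1/3}\le\max_{j_0=0,\ j_1,\dots,j_k}\ \sum_{i=0}^{k-1}\big(Z_{i,j_i}-|j_{i+1}-j_i|\big).$$
For a fixed sequence $(j_i)$ the summands are independent. Exponentiate and bound the maximum by a sum:
$$\mathbb E\big[e^{\lambda L_r/n^{1/3}};\mathcal E\big]\le\Big(\mathbb Ee^{\lambda Z}\sum_{d\in\mathbb Z}e^{-\lambda|d|}\Big)^k\le e^{bk}$$
for a constant $b>0$. Hence
$$\mathbb P(L_r\ge a)\le\exp\big(b+br/n-\lambda a/n^{1/3}\big)+Ce^{-ca^\alpha}.$$

Choose
$$n=n_0\Big\lceil\max\Big\{\big(2br/(\lambda a)\big)^{3/2},\ a^{3(1-\alpha)}\Big\}\Big\rceil.$$
Then $br/n\le\lambda a/(2n^{1/3})$ and $a/n^{1/3}\ge c\min\{\theta^{3/2},a^\alpha\}$. This proves (a) up to a constant prefactor, which is absorbed by taking $\theta_0$ large. ∎

**Proof of (b).** Put $k=\lceil(2\theta/g)^{3/2}\rceil$. If $\eta$ is small, we can write $r=r_1+\dots+r_k$ with integers $r_i\ge r/(2k)$ that are all large enough for (A4a).

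Place disjoint squares of sides $r_i$ along the diagonal. Since the weights are non-negative, $X_r$ is at least a sum of independent copies of $X_{r_1},\dots,X_{r_k}$. With probability at least $\delta^k\ge e^{-C\theta^{3/2}}$, this sum exceeds
$$\mu r+gk\big(r/(2k)\big)^{1/3}\ge\mu r+\theta r^{1/3}.\qquad∎$$

## 5. The lower tail: upper bound

For an integer $K\ge20$, $n\ge1$ and $|z|\le n^{2/3}$, define the *deficit*
$$D_n(z)=\big(-L_n^{Kn^{2/3}}(z)\big)_+.$$
The constraint admits at least one path, so $D_n(z)\le\mu n$.

**Lemma 3.** *Assume (A2) and (V₊). There are $K$ and $\lambda>0$ such that*
$$\mathbb E\exp\big(\lambda D_n(z)/n^{1/3}\big)\le2\qquad\text{for all } n\ge1,\ |z|\le n^{2/3}.$$

*Proof.* Write $T=D_n(z)/n^{1/3}$.

*Step 1: for large $K$, we have $\mathbb P(T>K)\le2^{-13}$ whenever $n\ge n_0$.*

Let $d_0\in\{-1,0,1\}$ be the column of $[n,z]$. Apply Lemma 1 twice with $s=K/8$, using translation invariance. Outside an event of probability $CK^{-3/2}$, for every $d$ and every point $v$ in column $d$ with time in $[0,n]$,
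$$L([0,0],v)+L(v,[n,z])\le\big(K/4-|d|-|d-d_0|\big)n^{1/3}.$$

A path from $[0,0]$ to $[n,z]$ that leaves $[-Kn^{2/3},Kn^{2/3}]$ visits a column with $|d|\ge K/2-2$. Outside the exceptional event, it therefore has
$$L(\gamma)\le(5-3K/4)n^{1/3}\le-Kn^{1/3}/2.$$
By (3), $L_n(z)>-Kn^{1/3}/2$ outside an event of probability $C/K$. Outside both events, an optimal path obeys the constraint and $T\le K$. So $\mathbb P(T>K)\le C/K$, and we fix $K$ large.

*Step 2: induction on $n$.*

Choose $\lambda>0$ with $\exp(\lambda\max\{K,\mu n_0\})\le3/2$. This settles $n<n_0$, because $D_n(z)\le\mu n$.

For $n\ge n_0$, split $n=n_1+n_2$ and $z=z_1+z_2$ into integers as evenly as possible. Since $n\ge100$,
$$|z_i|\le0.53\,n^{2/3}\le n_i^{2/3}\le0.64\,n^{2/3}.$$
In particular $|z_1|+Kn_2^{2/3}\le Kn^{2/3}$. So constrained paths for the two halves concatenate to a constrained path for the whole. Thus $D_n(z)$ is at most the sum of independent copies of $D_{n_1}(z_1)$ and $D_{n_2}(z_2)$.

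Since $n_i^{1/3}\le\frac45n^{1/3}$, the induction hypothesis gives $\mathbb Ee^{5\lambda T/4}\le4$. By Hölder's inequality,
$$\mathbb Ee^{\lambda T}\le e^{\lambda K}+\big(\mathbb Ee^{5\lambda T/4}\big)^{4/5}\,\mathbb P(T>K)^{1/5}\le\tfrac32+2^{8/5}\,2^{-13/5}=2.\qquad∎$$

**Proof of (c).** Let $n=8^q$, where $q\ge0$ is an integer, and suppose that
$$n\le r/2,\qquad w\ge2Kn^{2/3}.\tag{7}$$
Put $k=\lfloor r/(2n)\rfloor$ and $J=\min\{k,\ w/(2n^{2/3})\}$. For each multiple $j$ of $3K$ in $[0,J]$ we define a sequence of points, called *lane $j$*. There are at least $J/(3K)$ lanes.

*The lanes.* For $m=0,\dots,q-1$ in turn, lane $j$ visits
$$\big[(k+i)8^m,\ (j+\min\{i,3j\})4^m\big],\qquad i=0,1,\dots,7k.$$
As $j\le k$, these $7k$ *moves of level $m$* lead from $[k8^m,j4^m]$ to $[k8^{m+1},j4^{m+1}]$. Together, the levels lead from $[k,j]$ to $[kn,j4^q]$.

The lane then goes to $[r-kn,j4^q]$ in at most two *moves of level $q$*. These have displacement zero and duration at most $n$, and use the same times in every lane. Finally, the lane follows the mirror image of its first part under $t\mapsto r-t$, ending at $[r-k,j]$.

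A lane has at most $14k$ moves of each level. A move of level $m$ has some duration $t\le8^m$ and displacement $|z|\le t^{2/3}$. Attach to it the corresponding translate of $D_t(z)$, and let $S_j$ be the sum of these deficits along lane $j$.

Join $[0,0]$ to $[k,j]$, and $[r-k,j]$ to $[r,0]$, by fixed paths with positions in $[0,j+\frac12]$. Each of these has $L\ge-\mu k$. All paths used for lane $j$ stay within distance $(j+K)n^{2/3}\le w$ of position $0$. Therefore
$$L_r^w\ge-2\mu k-\min_jS_j.\tag{8}$$

*Independence.* The deficit of a level $m$ move depends only on weights in its half-open time interval that lie within $K4^m$ of its starting position. Simultaneous moves of different lanes start at least $3K4^m$ apart. Hence all the deficits are independent.

*The estimate.* By Lemma 3, a level $m$ deficit $D$ satisfies $\mathbb Ee^{\lambda D/2^m}\le2$. By Jensen's inequality, $\mathbb Ee^{\lambda D/2^q}\le2^{2^{m-q}}$. Multiplying over the moves of a lane,
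$$\mathbb Ee^{\lambda S_j/n^{1/3}}\le\prod_{m=0}^q2^{14k\,2^{m-q}}\le2^{28k}\le e^{20k}.$$
Thus $\mathbb P(S_j\ge21kn^{1/3}/\lambda)\le e^{-k}$. Put $B=21/\lambda+2\mu$ and note that $kn^{1/3}\le rn^{-2/3}$. By (8) and the independence of the lanes,
$$\mathbb P\big(L_r^w\le-Brn^{-2/3}\big)\le\exp\big(-kJ/(3K)\big).\tag{9}$$

*Choice of scale.* If $\theta>\mu r^{2/3}$, then $\mathbb P(L^w_r\le-\theta r^{1/3})=0$. Otherwise $r(B/\theta)^{3/2}\ge1$, so we can choose $n=8^q$ with
$$r(B/\theta)^{3/2}\le n<8r(B/\theta)^{3/2}.$$
Then $Brn^{-2/3}\le\theta r^{1/3}$, $r/n\ge c\theta^{3/2}$ and $w/n^{2/3}\ge c\ell\theta$. So (7) holds when $\theta$ and $\ell\theta$ are large, and $kJ\ge c\min\{\theta^3,\ell\theta^{5/2}\}$. Now (9) proves (c). ∎

## 6. The lower tail: lower bound

We keep the columns of width $h=\lceil n^{2/3}\rceil$, but use time intervals much longer than $n$. For an integer $t$, let $Q_d$ be the maximum of $L(u,v)/n^{1/3}$ over $u$ at time $0$ in column $0$ and $v$ at time $t$ in column $d$.

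**Lemma 4.** *Assume (A2) and (V). There are a positive integer $A$ and constants $\beta,C>0$ such that, for all large $n$, all $t\in[An,2An]$, $d\in\mathbb Z$ and $y\ge0$,*
$$\mathbb P\big(Q_d\le\beta(y-1-|d|)\big)\ge\exp\big(-C(1+y+d^2)^{-2}\big).$$

*Proof.* We may assume that some path joins the two sets, so that $|d|h\le t+h\le t+n$. Let $(u,v)$ be a maximizing pair, with ties broken by a fixed order. With $o=[-n,0]$ and $o'=[t+n,dh]$, concatenation gives
$$Q_d\le Q':=\big(L(o,o')-L(o,u)-L(v,o')\big)/n^{1/3}.$$

The pair $(u,v)$ depends only on weights with times in $(0,t]$. Given these weights, each of $L(o,u)$ and $L(v,o')$ has the law of some $L_n(z)$ with $|z|\le h$. By (1) and (V), both have $L^2$ norm at most $Bn^{1/3}$, where $B$ does not depend on $A$. Applying (1) to $L(o,o')$ gives
$$\mathbb EQ'\le2B-c\Big(A^{1/3}+\frac{d^2}{2A+2}\Big),$$
with $c$ independent of $A$. Fix $A$ large and then $\beta$ small, so that $\mathbb EQ'\le-2\beta(1+d^2)$.

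We have $|d|h\le(1-\varepsilon)(t+2n)$ with $\varepsilon=1/(2A+2)$. So (V) applies to $L(o,o')$ for large $n$, and the triangle inequality in $L^2$ gives $\operatorname{Var}Q'\le C$. The threshold $\beta(y-1-|d|)$ exceeds $\mathbb EQ'$ by at least $\beta(1+y+d^2)$. Cantelli's inequality finishes the proof. ∎

**Proof of (d).** We may assume $w\le r$, since a wider strip imposes no constraint. Put
$$b=\frac{\beta}{2A},\qquad n=\lfloor r(b/\theta)^{3/2}\rfloor,\qquad k=\Big\lfloor\frac r{An}\Big\rfloor.$$
For small $\eta$ and large $\theta_0$, the scale $n$ is large enough for Lemma 4 and $An\le r$. Moreover,
$$k\le C\theta^{3/2},\qquad w/h\le C\ell\theta,\qquad \beta kn^{1/3}\ge brn^{-2/3}\ge\theta r^{1/3}.$$

Divide $[0,r]$ into $k$ time intervals with integer lengths in $[An,2An]$. For $0\le i<k$, $|j|\le1+w/h$ and $d\in\mathbb Z$, let $E_{i,j,d}$ be the event that every path crossing interval $i$ from column $j$ to column $j+d$ satisfies
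$$L(\gamma)/n^{1/3}\le\beta\big(|j|/k-1-|d|\big).$$

Suppose all these events occur. Take a path $\gamma$ from $[0,0]$ to $[r,0]$ in the strip. Let $j_0=0,j_1,\dots,j_k$ be its columns at the endpoints of the intervals, and put $\Delta=\sum_i|j_{i+1}-j_i|$. Every $|j_i|$ is at most $\Delta$, so
$$L(\gamma)/n^{1/3}\le\beta\Big(\frac1k\sum_{i=0}^{k-1}|j_i|-k-\Delta\Big)\le-\beta k.$$
Thus $L_r^w\le-\theta r^{1/3}$.

The events $E_{i,j,d}$ are decreasing, and only finitely many are non-trivial. By Harris's inequality, Lemma 4 and (4),
$$\begin{aligned}
-\log\mathbb P\big(L_r^w\le-\theta r^{1/3}\big)
&\le Ck\sum_{|j|\le1+w/h}\ \sum_{d\in\mathbb Z}\big(1+|j|/k+d^2\big)^{-2}\\
&\le Ck\sum_{|j|\le1+w/h}\big(1+|j|/k\big)^{-3/2}\\
&\le Ck\min\{1+w/h,\ k\}\\
&\le C\min\{\ell\theta^{5/2},\ \theta^3\}.
\end{aligned}$$
The last line uses $\ell\theta\ge1$. This proves (d) and completes the proof of the theorem. ∎
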